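\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\orth}{\mathrm{O}}
\newcommand{\Mp}{\widetilde{\Sp}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\WD}{\mathit{WD}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\cl}[1]{\widetilde{#1}}

\newtheorem{thm}{Theorem}[section]
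\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title[The Gan--Gross--Prasad conjecture for the symplectic-metaplectic case]
{A short proof of the local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Atobe's theorem on Fourier--Jacobi models of $p$-adic symplectic and metaplectic groups.
The exact comparison of normalized intertwining operators under the theta correspondence is replaced by the evaluation of unnormalized operators on one test vector.
The proof applies to all generic $L$-parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The restriction problem which Gross and Prasad \cite{GP} posed for special orthogonal groups was generalized to all classical groups in \cite{GGP}.
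Over a non-archimedean local field $F$ of characteristic zero, the conjectured answer is a theorem of Waldspurger \cite{Wa2} and M{\oe}glin--Waldspurger \cite{MW} in the orthogonal case, of Beuzart-Plessis \cite{BP} in the hermitian case, of Gan--Ichino \cite{GI2} in the skew-hermitian case, and of Atobe \cite{At1} in the symplectic-metaplectic case.
This paper gives a simpler proof in the last case.

Let $W$ be a symplectic space of dimension $2n$ over $F$, and let $\omega_\psi$ be the Weil representation of the metaplectic group $\Mp(W)$ attached to an additive character $\psi$.
Given irreducible representations $\cl\pi$ of $\Mp(W)$ and $\pi$ of $\Sp(W)$, with $\cl\pi$ genuine, one asks whether
\[
m(\cl\pi,\pi)=\dim\Hom_{\Mp(W)}(\cl\pi\otimes\pi\otimes\overline{\omega_\psi},\C)
\]
is nonzero.
Conjecture (FJ), recalled in \S\ref{conjectures}, says that this happens for exactly one pair in a product of generic $L$-packets, and it identifies that pair by means of root numbers.
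We keep the three basic hypotheses of \cite{At1}:
\begin{itemize}
\item[(LLC)] Arthur's local Langlands correspondence, extended to Vogan $L$-packets;
\item[(GPR)] the criterion of Gross--Prasad and Rallis for an $L$-packet to be generic;
\item[(B)] the orthogonal case of the conjecture.
\end{itemize}

\begin{thm}\label{main}
Under \textup{(LLC)}, \textup{(GPR)} and \textup{(B)}, Conjecture \textup{(FJ)} holds for every pair of generic $L$-parameters of $\Mp(W)$ and $\Sp(W)$.
\end{thm}

This contains both parts of \cite[Theorem 1.3]{At1}.
For non-tempered parameters, that theorem also assumes an intertwining relation for non-quasi-split groups and the regularity of a twisted $L$-function at $s=1$.
Neither is needed here.
Our claim to novelty concerns the proof only; for other treatments of generic parameters, see \cite{GI2, CJLZ}.

Let us compare the two proofs.
Both use a see-saw identity to pass from (FJ) to (B), and both must then follow the characters of component groups through the theta lift from $\Sp(W)$ to $\orth(V)$, where $\dim V=2n+2$.
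According to a conjecture of Prasad \cite{P}, these characters are preserved.
Atobe realizes their values as eigenvalues of normalized intertwining operators on larger groups.
He then determines exactly the constant relating the two operators, following \cite[\S\S7--8]{GI2}.
The later papers \cite{Is, CZ} use the same method.
It requires explicit splittings, Haar measures, Weil indices and normalizing factors, together with convergence estimates for the integrals involved.
In \cite{At1} it also requires a calculation with the transfer factors of pure inner twists.

We never determine this constant. Instead we take three short steps.
\begin{enumerate}
\item
Evaluating the two unnormalized operators on one vector of small support shows that the constant is the same for all members of an $L$-packet (Proposition \ref{key}).
So Prasad's conjecture holds up to a twist $\delta_d^\pm$, which depends only on the packet and on the space $V=V_d^\pm$ of discriminant $d$.
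\item
The generic member of the packet lifts to a generic representation for $V_d^+$.
Hence $\delta_d^+=1$ (Lemma \ref{whittaker}).
\item
The multiplicity $m(\cl\pi,\pi)$ does not involve $d$.
Computing it with two discriminants gives $\delta_d^-=\delta_{d'}^+=1$ for suitable non-squares $d$ and $d'$ (Lemma \ref{two}).
This single $d$ suffices for the theorem.
\end{enumerate}

Several ideas are borrowed.
The see-saw is that of \cite{GS, GI2, At1}, and the idea of varying the discriminant in it comes from \cite[\S12]{GS}.
The passage to larger groups is due to Atobe, and Appendix \ref{app} condenses an argument from \cite[Appendix B]{At1}.
The equivariant map in \S\ref{maps} is a form of Kudla's induction principle \cite{Ku1} and of the maps in \cite{I, GI2}.
Lemma \ref{whittaker} is a known computation; compare \cite{GRS}.
We prove these statements below, and no result of \cite{At1} is used.

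\subsection*{Notations}
The non-trivial additive character $\psi$ of $F$ is fixed throughout.
For $d\in F^\times$, let $\chi_d=(\cdot,d)$ be the character given by the Hilbert symbol.
We put $\WD_F=W_F\times\SL_2(\C)$, and write $S_m$ for the irreducible $m$-dimensional representation of $\SL_2(\C)$.
We abbreviate $\GL_k(F)$ and $\Mat_k(F)$ to $\GL_k$ and $\Mat_k$.
Representations of $p$-adic groups are smooth, and those of $\Mp(W)$ are genuine.
The symbol $\Sch$ denotes a space of locally constant functions with compact support.

\section{Preliminaries}

\subsection{Spaces}
The discriminant of an $m$-dimensional orthogonal space is $2^{-m}(-1)^{m(m-1)/2}$ times the determinant of a Gram matrix.
For $n\geq1$ and $d\in F^\times$, there are two spaces $V^\flat$ of dimension $2n+1$ and discriminant $d$.
We give the sign $\epsilon=+$ to the split one and $\epsilon=-$ to the other, and put
\[
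V=V_d^\epsilon=V^\flat\oplus Fe,\qquad \pair{e,e}=-2.
\]
The discriminant of $V$ is again $d$.
\emph{Whenever $V$ occurs, $d$ will be a non-square.}
Thus $V$ has Witt index $n$, and $\SO(V)$ is quasi-split for both signs.
For $n=0$, the symbols $V_d^\pm$ denote the anisotropic kernels of these spaces.

\subsection{Whittaker data}\label{data}
Let $w_i,w_i^*$ ($1\leq i\leq n$) be a symplectic basis of $W$, with $\pair{w_i,w_i^*}=1$.
For $V=V_d^+$, let $v_i,v_i^*$ ($1\leq i\leq n$) be mutually orthogonal hyperbolic pairs in $V^\flat$.
The flags spanned by the $v_i$ and by the $w_i$ determine maximal unipotent subgroups $U\subset\SO(V_d^+)$ and $U'\subset\Sp(W)$.
We use only the generic characters
\[
\mu(u)=\psi\Big(\sum_{i<n}\pair{uv_{i+1},v_i^*}+\pair{ue,v_n^*}\Big),\qquad
\mu'(u)=\psi\Big(\sum_{i<n}\pair{uw_{i+1},w_i^*}+\pair{uw_n^*,w_n^*}\Big).
\]
These give the data called $\mathfrak{w}_{-1}$ and $\mathfrak{w}'_1$ in \cite{At1}.
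The split group $\SO(V^\flat)$ has a unique Whittaker datum.

\subsection{Standard modules}\label{standard}
We write $\times$ and $\rtimes$ for normalized parabolic induction, with the conventions of \cite[\S2]{GS} for $\Mp(W)$.
An irreducible representation $\pi$ is the unique irreducible quotient of its standard module
\[
I(\pi)=\tau\rtimes\pi_0,\qquad \tau=\tau_1|\det|^{s_1}\times\dots\times\tau_r|\det|^{s_r},
\]
where $\tau_i$ and $\pi_0$ are irreducible and tempered, and $s_1>\dots>s_r>0$.
Moreover $\pi$ has multiplicity one in $I(\pi)$; see \cite{BJ} for $\Mp(W)$.
It follows that every endomorphism of $I(\pi)$ is a scalar, and that $I(\pi)$ is irreducible if $\pi$ embeds in it.

By \cite[Chapter 4]{MVW}, irreducible representations of $\SO(V^\flat)$ are self-dual, and for $\Sp(W)$ we have $I(\pi^\vee)=\tau\rtimes\pi_0^\vee$.

\subsection{Theta lifts}
For any orthogonal space $V_1$, let $\omega_{V_1,W}$ be the Weil representation of $\orth(V_1)\times\Mp(W)$ attached to $\psi$, with the splitting of \cite{Ku2}.
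It factors through $\orth(V_1)\times\Sp(W)$ if $\dim V_1$ is even.
By definition, $\omega_\psi$ is the Weil representation for a line $Fv$ with $\pair{v,v}=2$. Therefore
\begin{equation}\label{restriction}
\omega_{V,W}\cong\omega_{V^\flat,W}\otimes\overline{\omega_\psi}
\end{equation}
as representations of $\orth(V^\flat)\times\Mp(W)$.

If $\pi$ is an irreducible representation of one member of a dual pair, we write the maximal $\pi$-isotypic quotient of the Weil representation as $\pi\otimes\Theta(\pi)$.
By Howe duality \cite{Wa1, GT}, the maximal semisimple quotient $\theta(\pi)$ of $\Theta(\pi)$ is zero or irreducible.
In particular,
\begin{equation}\label{howe}
\dim\Hom_{\orth(V)\times\Sp(W)}(\omega_{V,W},\sigma\otimes\pi)\leq1
\end{equation}
for irreducible $\sigma$ and $\pi$.

\section{Local Langlands correspondence}
This section lists the known results that we quote, except for the intertwining relation, which is stated in \S\ref{operators}.

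\subsection{Representations of $\WD_F$}
An $L$-parameter of $\SO(V^\flat)$ or $\Mp(W)$ is a symplectic representation of $\WD_F$ of dimension $2n$.
For $\Sp(W)$ it is an orthogonal representation of dimension $2n+1$ and determinant $\1$, and for $\SO(V)$ one of dimension $2n+2$ and determinant $\chi_d$.
A parameter $\phi$ is generic if $L(s,\phi,\Ad)$ is regular at $s=1$.
Let $A_\phi$ be the component group of the centralizer of $\phi$ in the symplectic or special orthogonal group.
For $a\in A_\phi$, let $\phi^a$ be the $(-1)$-eigenspace of a semisimple representative. Its dimension is even.

For a symplectic representation $M$ and an even-dimensional orthogonal representation $N$, put
\[
\ep[M,N]=\ep(1/2,M\otimes N,\psi)\,\det(N)(-1)^{\dim M/2}\in\{\pm1\}.
\]
This symbol is multiplicative in each variable with respect to direct sums, and $\ep[M\chi_d,N\chi_d]=\ep[M,N]$.
It equals $1$ if $M$ or $N$ has the form $\phi\oplus\phi^\vee$.
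The maps $a\mapsto\ep[M^a,N]$ and $b\mapsto\ep[M,N^b]$ are characters of $A_M$ and $A_N$.
See \cite[\S\S5--6]{GGP}.

\subsection{Properties}
Let $\phi$ be a parameter of $\Sp(W)$, $\SO(V^\flat)$ or $\SO(V)$.
The first two statements below are part of (LLC). The others are known consequences of (LLC) and (GPR).
\begin{itemize}
\item[(L1)]
The Whittaker data of \S\ref{data} determine a bijection $\pi\mapsto\eta_\pi$ from the Vogan $L$-packet $\Pi_\phi$ onto $\widehat{A_\phi}$.
It extends the bijection of \cite{A}, and satisfies the endoscopic character identities if $\phi$ is tempered.
In the orthogonal cases, $\pi$ belongs to the space of sign $\eta_\pi(-1)$.
\item[(L2)]
Let $\phi=\phi_\tau\oplus\phi_0\oplus\phi_\tau^\vee$ with $\phi_0$ tempered.
If all exponents of $\phi_\tau$ are positive, then $A_\phi=A_{\phi_0}$, and $\pi\mapsto\pi_0$ is a bijection $\Pi_\phi\to\Pi_{\phi_0}$ with $\eta_\pi=\eta_{\pi_0}$.
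If $\phi_\tau$ is the parameter of a tempered representation $\tau$ and $A_\phi=A_{\phi_0}$, then $\tau\rtimes\pi_0$ is irreducible for $\pi_0\in\Pi_{\phi_0}$, and it is the member of $\Pi_\phi$ with character $\eta_{\pi_0}$.
\item[(L3)]
For tempered $\phi$, a member $\pi$ of $\Pi_\phi$ is generic for the chosen datum if and only if $\eta_\pi=1$ (\cite[Proposition 8.3.2]{A}, \cite[Theorem 3.1]{At2}).
\item[(L4)]
A tempered packet of $\Sp(W)$ is stable under $\pi\mapsto\pi^\vee$, and $\eta_{\pi^\vee}/\eta_\pi$ is constant on it (\cite[Theorems 3.3 and 4.9]{Ka}).
\item[(L5)]
If $\phi$ is generic, then $\pi=I(\pi)$ for all $\pi\in\Pi_\phi$ (\cite[Introduction and \S2]{MW}, \cite{H}).
\end{itemize}
For $\SO(V)$, the members of a packet are really $\orth(V)$-orbits of representations.
All our parameters of $\SO(V)$ contain $\1$, and then each orbit is a single representation by Proposition \ref{even} (1) and (L2).

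\subsection{Even orthogonal groups}
For a parameter $N$ of $\Sp(W)$, put $N_d=N\chi_d\oplus\1$.
We regard $A_N$ as a subgroup of $A_{N_d}$, so that $N_d^b=N^b\chi_d$ for $b\in A_N$.

\begin{prop}[{\cite[Proposition C.4, Theorem C.5]{GI1}}]\label{even}
Let $V=V_d^\epsilon$.
\begin{enumerate}
\item
Let $N$ be tempered.
Then $\pi\mapsto\Theta_V(\pi)|\SO(V)$ is a bijection from $\{\pi\in\Pi_N\mid\Theta_V(\pi)\neq0\}$ onto $\Pi_{N_d}\cap\Irr(\SO(V))$.
\item
If $I(\pi)=\tau\rtimes\pi_0$, then $\Theta_V(\pi)$ is a quotient of $\tau\chi_d\rtimes\Theta_{V_0}(\pi_0)$, where $V_0$ is the space of the appropriate dimension in the Witt tower of $V$.
\end{enumerate}
\end{prop}

\subsection{Metaplectic groups}
The next statement is due to Gan and Savin \cite[Theorems 1.1, 8.1 and 12.1]{GS}; see also \cite[Appendix C]{GI1}.
We have used that scaling $V^\flat$ by $d$ has the same effect as replacing $\psi$ by $\psi(d\,\cdot)$.

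\begin{prop}\label{odd}
Fix $d\in F^\times$.
\begin{enumerate}
\item
Each $\sigma^\flat\in\Irr(\SO(V^\flat))$ has exactly one extension to $\orth(V^\flat)$ with nonzero lift to $\Mp(W)$. Denote this lift by $\Theta(\sigma^\flat)$.
As $V^\flat$ runs over both spaces of discriminant $d$, the map $\sigma^\flat\mapsto\cl\pi=\theta(\sigma^\flat)$ is a bijection onto $\Irr(\Mp(W))$.
\item
In either direction, a nonzero big theta lift of a tempered representation is irreducible and tempered.
If $d=1$ and $I(\sigma^\flat)=\tau\rtimes\sigma_0^\flat$, then $\Theta(\sigma^\flat)$ is a quotient of the standard module $\tau\rtimes\Theta(\sigma_0^\flat)$.
\item
Define the parameter of $\cl\pi$ and the character $\eta_{\cl\pi}$ by transport through the bijection for $d=1$.
For general $d$, we have $\cl\pi\in\Pi_M$ if and only if $\sigma^\flat\in\Pi_{M\chi_d}$, and then
\[
\eta_{\sigma^\flat}(a)=\eta_{\cl\pi}(a)\,\ep[M^a,\1\oplus\chi_d]\qquad(a\in A_M).
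\]
\end{enumerate}
\end{prop}

\section{The conjectures}\label{conjectures}

\subsection{The orthogonal case}
We need the following statement, proved in \cite{Wa2}.

\begin{conj}[B]
Let $M'$ and $N'$ be tempered parameters, and let $\sigma^\flat\in\Pi_{M'}$ and $\sigma\in\Pi_{N'}$ be representations of $\SO(V^\flat)$ and $\SO(V)$, where $V=V_d^\epsilon$.
Then $\Hom_{\SO(V^\flat)}(\sigma\otimes\sigma^\flat,\C)\neq0$ if and only if
\begin{equation}\label{recipe}
\eta_{\sigma^\flat}(a)=\ep[(M')^a,N']\quad\text{and}\quad\eta_\sigma(b)=\ep[M',(N')^b]
\end{equation}
for all $a\in A_{M'}$ and $b\in A_{N'}$.
\end{conj}

Both characters in \eqref{recipe} take the value $\ep[M',N']$ at $-1$.
So for any $M'$ and $N'$, tempered or not, exactly one triple $(\epsilon,\sigma^\flat,\sigma)$ satisfies \eqref{recipe}, and its sign is $\epsilon=\ep[M',N']$.

\subsection{The symplectic-metaplectic case}
The precise form of our goal is as follows.

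\begin{conj}[FJ]
Let $M$ and $N$ be generic parameters of $\Mp(W)$ and $\Sp(W)$, and let $\cl\pi\in\Pi_M$ and $\pi\in\Pi_N$.
Then $m(\cl\pi,\pi)\neq0$ if and only if
\[
\eta_{\cl\pi}(a)=\ep[M^a,N\oplus\1]\quad\text{and}\quad\eta_\pi(b)=\ep[M,N^b]
\]
for all $a\in A_M$ and $b\in A_N$.
\end{conj}

\subsection{Prasad's conjecture up to a twist}
The following is all that we prove directly about characters and theta lifts.

\begin{thm}\label{P}
Let $N$ be a tempered parameter of $\Sp(W)$, and let $V=V_d^\epsilon$.
\begin{enumerate}
\item
There is a character $\delta_d^\epsilon=\delta_d^\epsilon(N)$ of $A_N$ such that
\[
\eta_\sigma|A_N=\eta_\pi\cdot\delta_d^\epsilon
\]
whenever $\pi\in\Pi_N$ and $\sigma=\Theta_V(\pi^\vee)|\SO(V)$ is nonzero.
\item
We have $\delta_d^+=1$.
\end{enumerate}
\end{thm}

\section{Reduction to Theorem \ref{P}}
In this section we deduce Theorem \ref{main} from Theorem \ref{P}.

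\subsection{Lemmas on standard modules}
The three lemmas here are needed only for non-tempered parameters.

\begin{lem}\label{Bstd}
Conjecture \textup{(B)} holds for arbitrary parameters if $\sigma\otimes\sigma^\flat$ is replaced by $I(\sigma)\otimes I(\sigma^\flat)$.
\end{lem}
\begin{proof}
Consider representations $\tau\rtimes\sigma_0$ of $\SO(V)$ and $\tau^\flat\rtimes\sigma_0^\flat$ of $\SO(V^\flat)$ of the shape in \S\ref{standard}, but allowing $s_1\geq\dots\geq s_r\geq0$.
By \cite[\S1.3, Proposition]{MW}, the dimension of the space of $\SO(V^\flat)$-invariant pairings between them is the Gross--Prasad multiplicity of $(\sigma_0,\sigma_0^\flat)$.
In particular it does not depend on $\tau$ and $\tau^\flat$.

In $I(\sigma)$ and $I(\sigma^\flat)$, we may therefore replace $\tau$ and $\tau^\flat$ by products of copies of a unitary character $\chi$ with $\chi^2\neq\1$.
By (L2), the resulting representations are irreducible and tempered, with the same characters $\eta_\sigma$ and $\eta_{\sigma^\flat}$.
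The parameters have changed only by summands $\phi\oplus\phi^\vee$, so \eqref{recipe} is unaffected.
Now apply (B).
\end{proof}

\begin{lem}\label{bigeven}
Let $\pi\in\Irr(\Sp(W))$ have generic parameter, with $I(\pi)=\tau\rtimes\pi_0$. Then
\[
\Theta_V(\pi^\vee)\cong\tau\chi_d\rtimes\Theta_{V_0}(\pi_0^\vee).
\]
\end{lem}
\begin{proof}
Call the right-hand side $I$.
Proposition \ref{even} (2) gives a surjection $I\to\Theta_V(\pi^\vee)$, so we may assume that $I\neq0$.
By (L5), $\tau$ is irreducible and $\pi^\vee=\tau^\vee\rtimes\pi_0^\vee$.
Lemma \ref{induction} below, applied to $\tau\chi_d$ at $s=0$, gives a nonzero map $\omega_{V,W}\to I\otimes\pi^\vee$, and hence a nonzero map $\Theta_V(\pi^\vee)\to I$.
The composite $I\to\Theta_V(\pi^\vee)\to I$ is nonzero.
It is a scalar because $I|\SO(V)$ is a standard module.
So the surjection is also injective.
\end{proof}

\begin{lem}\label{bigodd}
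If $\sigma^\flat\in\Irr(\SO(V^\flat))$ has generic parameter, then $\Theta(\sigma^\flat)$ is irreducible.
\end{lem}

This is proved in Appendix \ref{app}.

\subsection{Existence and uniqueness}
Let $M$ and $N$ be as in (FJ), and let $N_0$ be the tempered part of $N$, so that $A_N=A_{N_0}$.

\begin{prop}\label{seesaw}
Exactly one pair $(\cl\pi,\pi)\in\Pi_M\times\Pi_N$ satisfies $m(\cl\pi,\pi)\neq0$.
For this pair and every non-square $d$, we have
\[
\eta_{\cl\pi}(a)=\ep[M^a,N\oplus\1],\qquad
\eta_\pi(b)=\ep[M,N^b]\cdot\delta_d^{\epsilon}(N_0)(b),
\]
where $\epsilon=\ep[M,N\oplus\chi_d]$.
\end{prop}
\begin{proof}
Fix $d$.
Let $\cl\pi\in\Pi_M$ correspond to the representation $\sigma^\flat\in\Pi_{M\chi_d}$ of $\SO(V^\flat)$, and put $V=V^\flat\oplus Fe=V_d^\epsilon$.
The parameter $M\chi_d$ is generic, since it has the same adjoint representation as $M$.
Hence $\sigma^\flat=I(\sigma^\flat)$ by (L5), and $\Theta(\sigma^\flat)=\cl\pi$ by Lemma \ref{bigodd}.
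Take the coinvariants of $\omega_{V,W}\otimes\sigma^\flat\otimes\pi$ under $\SO(V^\flat)$ and $\Sp(W)$ in the two possible orders.
By \eqref{restriction}, this gives the see-saw identity
\[
m(\cl\pi,\pi)=\dim\Hom_{\SO(V^\flat)}(\Theta_V(\pi^\vee)\otimes\sigma^\flat,\C).
\]

By Lemma \ref{bigeven}, Proposition \ref{even} (1), (L2) and (L4), the representation $\Theta_V(\pi^\vee)|\SO(V)$ is zero or equal to $I(\sigma)$ for some $\sigma\in\Pi_{N_d}\cap\Irr(\SO(V))$, and each such $\sigma$ comes from exactly one $\pi\in\Pi_N$.
By Lemma \ref{Bstd}, the pairs with $m(\cl\pi,\pi)\neq0$ thus correspond bijectively to the triples $(\epsilon,\sigma^\flat,\sigma)$ satisfying \eqref{recipe} for $(M\chi_d,N_d)$.
There is exactly one such triple, and $\epsilon=\ep[M\chi_d,N_d]=\ep[M,N\oplus\chi_d]$.

For this triple, Proposition \ref{odd} (3) gives
\[
\eta_{\cl\pi}(a)=\ep[M^a,N\oplus\chi_d]\,\ep[M^a,\1\oplus\chi_d]=\ep[M^a,N\oplus\1].
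\]
For $b\in A_N$ we have $\eta_\sigma(b)=\ep[M\chi_d,N^b\chi_d]=\ep[M,N^b]$.
Since $\eta_\sigma=\eta_{\sigma_0}$ and $\eta_\pi=\eta_{\pi_0}$, the formula for $\eta_\pi$ follows from Theorem \ref{P} (1) for $N_0$.
\end{proof}

\subsection{Comparison of two discriminants}
It remains to remove the twist for one $d$.

\begin{lem}\label{two}
For every tempered parameter $N$ of $\Sp(W)$, there is a non-square $d$ such that $\delta_d^+=\delta_d^-=1$.
\end{lem}
\begin{proof}
We may assume that $n\geq1$, since otherwise $A_N$ is trivial.
Choose two distinct non-trivial square classes $x$ and $y$, and consider the tempered parameter
\[
M=\chi_xS_2\oplus\1^{\oplus(2n-2)}.
\]
The root number of $S_2$ is $-1$, and that of $\chi S_2$ is $\chi(-1)$ for a quadratic character $\chi\neq\1$. Therefore
\[
\ep[M,N\oplus\chi_x]\,\ep[M,N\oplus\chi_y]=\ep[\chi_xS_2,\chi_x\oplus\chi_y]=\ep[S_2,\1\oplus\chi_{xy}]=-1.
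\]
So we can write $\{x,y\}=\{d,d'\}$, where the sign in Proposition \ref{seesaw} is $-$ for $d$ and $+$ for $d'$.
The pair $(\cl\pi,\pi)$ in that proposition does not depend on the discriminant.
Comparing the two formulas for $\eta_\pi$ gives $\delta_d^-=\delta_{d'}^+$.
Finally, $\delta_{d'}^+=\delta_d^+=1$ by Theorem \ref{P} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{seesaw} with the discriminant $d$ that Lemma \ref{two} provides for $N_0$.
\end{proof}

\section{Preparations for the proof of Theorem \ref{P}}
Let $V=V_d^\epsilon$ and $k\geq1$. Put
\[
V'=X\oplus V\oplus X^*,\qquad W'=Y\oplus W\oplus Y^*,
\]
where $X,X^*$ and $Y,Y^*$ are isotropic, with bases satisfying $\pair{v_i,v_j^*}=\pair{y_i,y_j^*}=\delta_{ij}$ for $1\leq i,j\leq k$.
Let $P\subset\orth(V')$ and $Q\subset\Sp(W')$ be the stabilizers of $X$ and $Y$, with unipotent radicals $U_P$ and $U_Q$.
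For $z\in\GL_k$, let $m_P(z)$ and $m_Q(z)$ be the elements of the Levi subgroups acting on $X$ and $Y$ by $z$.
On these elements, the square roots of the two modulus characters both equal $|\det z|^{n+(k+1)/2}$.
Define Weyl elements, trivial on $V$ and $W$, by
\[
w_P\colon v_i\mapsto-v_i^*,\ v_i^*\mapsto-v_i,\qquad
w_Q\colon y_i\mapsto y_i^*,\ y_i^*\mapsto-y_i.
\]
The Haar measures on $U_P$ and $U_Q$ are arbitrary.

\subsection{Mixed models}\label{models}
We use two standard models; see \cite[Chapter 2]{MVW} and \cite{Ku2}.
First, $\omega=\omega_{V',W'}$ acts on $\Sch((W')^k,\omega_{V,W'})$.
We write $x=(x_1,\dots,x_k)\in(W')^k$ as a row, so that $\Mat_k$ acts on the right.
The elements of $U_P$ are the products $u(b)u(c)$ with $b\in V^k$ and $c=(c_{ij})_{i<j}$, where $u(c)$ is central and $u(b)v=v+\sum_i\pair{v,b_i}v_i$ for $v\in V$.
Let $\rho$ be the Heisenberg representation of $V\otimes W'$ on the space of $\omega_{V,W'}$. Then
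\begin{align}
\omega(h,g)\varphi(x)&=\omega_{V,W'}(h,g)[\varphi(g^{-1}x)]\qquad(h\in\orth(V),\ g\in\Sp(W')),\label{m1}\\
\omega(m_P(z))\varphi(x)&=|\det z|^{\dim W'/2}\varphi(xz),\label{m2}\\
\omega(u(b)u(c))\varphi(x)&=\psi\Big(\sum_{i<j}c_{ij}\pair{x_i,x_j}\Big)\,\rho\Big(\sum_ib_i\otimes x_i\Big)\varphi(x),\label{m3}\\
\omega(w_P)\varphi(x')&=\int_{(W')^k}\varphi(x)\,\psi\Big(\sum_i\pair{x_i',x_i}\Big)dx.\label{m4}
\end{align}
These formulas are valid for any even-dimensional $V$ and any symplectic space in place of $W'$.

Second, $\omega_{V,W'}$ acts on $\Sch(V^k,\omega_{V,W})$, where $b\in V^k$ is identified with $\sum_ib_i\otimes y_i^*\in V\otimes Y^*$.
Put $p(\xi)=\xi(0)$.
Then $p\circ\rho(\zeta)=p$ for $\zeta\in V\otimes Y$, and $p(\rho(\zeta)\xi)=\xi(\zeta)$ for $\zeta\in V\otimes Y^*$.
For general $\zeta$, the vector $p(\rho(\zeta)\xi)$ vanishes unless the $V\otimes Y^*$-component of $\zeta$ lies in the support of $\xi$.
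For $h\in\orth(V)$, $u\in U_Q$ and $g\in\Sp(W)$, we have
\begin{align}
p(\omega_{V,W'}(h,u\,m_Q(z)g)\xi)&=\chi_d(\det z)|\det z|^{n+1}\omega_{V,W}(h,g)p(\xi),\label{m5}\\
p(\omega_{V,W'}(w_Q^{-1})\xi)&=\gamma_0\int_{V^k}\xi(b)\,db,\label{m6}
\end{align}
where $\gamma_0$ is a nonzero constant.

\subsection{Intertwining operators}\label{operators}
Let $(G,w,U_G)$ be $(\SO(V),w_P,U_P)$ or $(\Sp(W),w_Q,U_Q)$, with $n\geq1$.
Let $\phi$ be a tempered parameter of $G$, and let $a\in A_\phi$ be non-trivial.
Choose a representative of $a$ for which $\phi^a$ is a multiplicity-free sum of irreducible orthogonal representations.
Put $k=\dim\phi^a$, which is even, and let $(\tau,E)$ be the tempered representation of $\GL_k$ with parameter $\phi^a$.
Since $\tau$ is self-dual, we can fix $B\in\GL(E)$ with $B\tau({}^tz^{-1})=\tau(z)B$.
For $\pi\in\Pi_\phi\cap\Irr(G)$, the integral
\[
\MM(s)f(g)=\int_{U_G}Bf(w^{-1}ug)\,du
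\]
converges absolutely for $\re(s)>0$.
It continues to a meromorphic family of operators from $\tau|\det|^s\rtimes\pi$ to $\tau|\det|^{-s}\rtimes\pi$.
We need only a weak form of Arthur's intertwining relation.

\begin{prop}\label{LIR}
There is a nonzero meromorphic function $r(s)$ such that, for every $\pi\in\Pi_\phi\cap\Irr(G)$, the operator $r(s)^{-1}\MM(s)$ is holomorphic at $s=0$ and has the value $\eta_\pi(a)$ there.
\end{prop}
\begin{proof}
The group $G$ is quasi-split.
By \cite[Proposition 2.3.1, Theorems 2.2.1 and 2.4.1]{A}, in the form given in \cite[Theorem 2.4]{At2}, Arthur's normalized operator is holomorphic at $s=0$, and acts there by the value at $a$ of the character that Arthur attaches to $\pi$.
His normalizing factor depends only on $\phi$ and $\tau$.
His Weyl representative is a product of elements of $\GL_k$ and of $k$ copies of the representative for $k=1$.
The latter preserves a splitting of $G$, so its square is trivial on $V$ or $W$.
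As $k$ is even, the representative lies in $w\cdot\GL_k$.
By Schur's lemma for $\tau$, Arthur's operator is therefore $\MM(s)$ times a scalar function that does not depend on $\pi$.

For $\Sp(W)$ and $\SO(V_d^+)$, Arthur's character is $\eta_\pi$.
For $\SO(V_d^-)$, the two parametrizations satisfy the same character identities, except for the normalization of the transfer factors.
Two normalizations of a transfer factor differ by a constant \cite[\S3.7]{LS}.
By linear independence of characters, the packets agree, and the two values at $a$ differ by a factor independent of $\pi$.
We absorb this factor into $r(s)$.
\end{proof}

\subsection{Zeta integrals}
Let $(\tau,E)$ be any irreducible representation of $\GL_k$.
Let $dz$ be the self-dual measure on $\Mat_k$, and put $d^\times z=|\det z|^{-k}dz$.
For $\Phi\in\Sch(\Mat_k)$ and $\re(s)\ll0$, define
\[
Z_s(\Phi)=L(-s,\tau^\vee)^{-1}\int_{\GL_k}\Phi(z)\,\tau(z)^{-1}|\det z|^{-s+(k-1)/2}\,d^\times z\ \in\ E\otimes E^\vee\subset\End(E).
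\]
By \cite[Theorem 3.3]{GJ}, $Z_s(\Phi)$ extends to an entire function, and the map $Z_s$ is nonzero for every $s$.
Put $\widehat\Phi(z')=\int\Phi(z)\psi(\tr(z'z))\,dz$.
The functional equation in the same theorem provides a meromorphic function $\gamma(s)$, depending only on $\tau$ and $\psi$, such that
\begin{equation}\label{FE}
Z_s(\widehat\Phi)=\gamma(s)\int_{\GL_k}\Phi(z)\,\tau(z)|\det z|^{s+(k+1)/2}\,d^\times z\qquad(\Phi\in\Sch(\GL_k)).
\end{equation}

\section{Proof of Theorem \ref{P}}

\subsection{An equivariant map}\label{maps}
Let $\tau$ be an irreducible representation of $\GL_k$.
Let $t\colon\omega_{V,W}\to\sigma\otimes\pi$ be a nonzero equivariant map, where $\sigma\in\Irr(\orth(V))$ and $\pi\in\Irr(\Sp(W))$. Put
\[
I_s=\tau|\det|^s\rtimes\sigma,\qquad I'_s=\tau^\vee\chi_d|\det|^s\rtimes\pi.
\]
Write $y=(y_1,\dots,y_k)$ and $y^*=(y_1^*,\dots,y_k^*)$.
We have a surjection
\[
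j\colon\omega\to\Sch(\Mat_k)\otimes\omega_{V,W},\qquad j(\varphi)(z)=p(\varphi(yz)).
\]
For $h\in\orth(V')$ and $g\in\Sp(W')$, set
\[
\TT_s(\varphi)(h,g)=(Z_s\otimes t)\big(j(\omega(h,g)\varphi)\big)\ \in\ (E\otimes E^\vee)\otimes\sigma\otimes\pi.
\]

\begin{lem}\label{induction}
The maps $\TT_s$ form an entire family of nonzero equivariant maps $\omega\to I_s\otimes I'_{-s}$.
\end{lem}
\begin{proof}
By \eqref{m1}--\eqref{m3} and \eqref{m5}, the map $j$ is invariant under $U_P\times U_Q$ and equivariant under $\orth(V)\times\Sp(W)$, and
\[
j\big(\omega(m_P(z_1),m_Q(z_2))\varphi\big)(z)=|\det z_1|^{n+k}\chi_d(\det z_2)|\det z_2|^{n+1}j(\varphi)(z_2^{-1}zz_1).
\]
A change of variables in $Z_s$ turns the two exponents into $s+n+(k+1)/2$ and $-s+n+(k+1)/2$.
It also produces $\tau(z_1)$ on the left and $\tau(z_2)^{-1}$ on the right.
Hence $\TT_s(\varphi)\in I_s\otimes I'_{-s}$.
Finally $\TT_s\neq0$, since $j$ is surjective and $Z_s\otimes t\neq0$.
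\end{proof}

\subsection{Evaluation on a test vector}
Let $N$ be tempered, and let $a\in A_N$ be non-trivial, with $N^a$ chosen as in \S\ref{operators}.
Let $\tau$ have parameter $N_d^a=N^a\chi_d$, so that $\tau^\vee\chi_d$ has parameter $N^a$.
Let $\Pi$ be the finite set of $\pi\in\Pi_N$ with $\sigma=\Theta_V(\pi)\neq0$.
For each $\pi\in\Pi$, fix a map $t=t_\pi$ as above.

Define $\MM(s)\colon I_s\to I_{-s}$ as in \S\ref{operators}, identifying functions on $\orth(V')$ with their restrictions to $\SO(V')$.
Define $\MM'(s)\colon I'_s\to I'_{-s}$ in the same way, using the transpose of $B$ on $E^\vee$.
On $E\otimes E^\vee\subset\End(E)$, the operators $B\otimes1$ and $1\otimes{}^tB$ are left and right multiplication by $B$.

\begin{prop}\label{key}
There is a meromorphic function $\kappa(s)$, the same for all $\pi\in\Pi$, such that
\[
(\MM(s)\otimes1)\circ\TT_s=\kappa(s)\cdot(1\otimes\MM'(s))\circ\TT_{-s}
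\]
for all sufficiently small nonzero $s\in i\R$.
\end{prop}
\begin{proof}
For such $s$, no irreducible summand of $N^a|\cdot|^{-s}$ is self-dual, so $I_{-s}$ and $I'_{-s}$ are irreducible by (L2).
Both composites map $\omega$ to $I_{-s}\otimes I'_{-s}$, so by \eqref{howe} they lie in a space of dimension at most one.
It is enough to compare them on one vector.

\emph{The test vector.}
Choose $\xi\in\Sch(V^k,\omega_{V,W})$ such that $\xi_0=\int\xi(b)\,db$ lies outside the kernels of the finitely many maps $t_\pi$.
Choose a nonzero $v\in E$, and a principal congruence subgroup $K\subset\GL_k$ fixing $v$ and $Bv$.
For $x\in(W')^k$, put $D(x)=(\pair{y_i,x_j})_{i,j}\in\Mat_k$, so that $D(y^*)=1$.
Every sufficiently small compact open neighborhood $\Omega$ of $y^*$ has the following properties.
\begin{itemize}
\item[(i)] $D(\Omega)\subset K$.
\item[(ii)] $p(\rho(\sum_ib_i\otimes x_i)\xi)=\xi(b)$ for all $x\in\Omega$ and $b\in V^k$.
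\item[(iii)] If $u\in U_Q$ and $z\in\Mat_k$ satisfy $u^{-1}y^*z\in\Omega$, then $z\in K$ and $u$ fixes $\xi$.
\end{itemize}
Indeed, (i) is clear.
The $V\otimes Y^*$-component of $\sum_ib_i\otimes x_i$ is $b\cdot{}^tD(x)$.
So by (i), both sides of (ii) vanish for $b$ outside the compact set $\mathrm{supp}(\xi)K$.
On that set, (ii) holds for small $\Omega$, because its left side is locally constant in $(b,x)$ and equals $\xi(b)$ at $x=y^*$.
For (iii), put $x=u^{-1}y^*z$.
Then $z=D(x)\in K$, and $u^{-1}y^*=xD(x)^{-1}$ is close to $y^*$.
Since $u\mapsto u^{-1}y^*$ is a closed embedding of $U_Q$, the element $u$ is close to $1$.

Let $\varphi=1_\Omega\cdot\xi$, where $1_\Omega$ is the characteristic function.
Note that $\varphi$ does not depend on $\pi$.
We compute for $\re(s)>0$.

\emph{The symplectic side.}
For $u\in U_Q$, formulas \eqref{m1} and \eqref{m6} and property (iii) give
\[
j(\omega(w_Q^{-1}u)\varphi)(z)=\gamma_0\,1_\Omega(u^{-1}y^*z)\,\xi_0.
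\]
This function of $z$ is supported in $K$, which fixes $Bv$. Hence
\begin{equation}\label{right}
\big[(1\otimes\MM'(s))\TT_{-s}(\varphi)\big](1,1)\,v=\gamma_0\,C'\,L(s,\tau^\vee)^{-1}\cdot Bv\otimes t_\pi(\xi_0),
\end{equation}
where $C'>0$ is the volume of the compact open set $\{(u,z)\in U_Q\times K\mid u^{-1}y^*z\in\Omega\}$.

\emph{The orthogonal side.}
For $u=u(b)u(c)$, formula \eqref{m3} and property (ii) give
\[
p(\omega(u)\varphi(x))=f_c(x)\,\xi(b),\qquad f_c(x)=1_\Omega(x)\,\psi\Big(\sum_{i<j}c_{ij}\pair{x_i,x_j}\Big).
\]
Let $\Phi_c\in\Sch(\Mat_k)$ be the push-forward of $f_c$ under the linear surjection $x\mapsto{}^tD(x)$.
Since $w_P^{-1}=w_P$ and $\sum_i\pair{(yz)_i,x_i}=\tr(z\cdot{}^tD(x))$, formula \eqref{m4} says that
\[
j(\omega(w_P^{-1}u)\varphi)=\widehat{\Phi_c}\otimes\xi(b).
\]
By (i), $\Phi_c$ is supported in $K$, which fixes $v$. So \eqref{FE} gives
\[
\TT_s(\varphi)(w_P^{-1}u,1)\,v=\gamma(s)\,\beta(c)\cdot v\otimes t_\pi(\xi(b)),\qquad\beta(c)=\int f_c(x)\,dx.
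\]
The integral defining $\MM(s)$ converges absolutely and $t_\pi\circ\xi\neq0$, so $\beta$ is integrable.
Writing $du=db\,dc$ and $C=\int\beta(c)\,dc$, we obtain
\begin{equation}\label{left}
\big[(\MM(s)\otimes1)\TT_s(\varphi)\big](1,1)\,v=C\,\gamma(s)\cdot Bv\otimes t_\pi(\xi_0).
\end{equation}

Equations \eqref{right} and \eqref{left} extend meromorphically to all $s$, and $Bv\otimes t_\pi(\xi_0)\neq0$.
The proposition therefore holds with $\kappa(s)=C\gamma(s)L(s,\tau^\vee)/(\gamma_0C')$, in which $\pi$ does not appear.
\end{proof}

\subsection{Whittaker functionals}
We now take $V=V_d^+$, and use the notation of \S\ref{data}.

\begin{lem}\label{whittaker}
For $\pi\in\Irr(\Sp(W))$, we have $\Hom_U(\Theta_V(\pi^\vee),\mu)\cong\Hom_{U'}(\pi,\mu')$.
\end{lem}
\begin{proof}
By Frobenius reciprocity, it suffices to identify the $(U,\mu)$-coinvariants of $\omega_{V,W}$ with the compact induction $\ind_{U'}^{\Sp(W)}(\mu')^{-1}$.
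Write $V=X\oplus V_2\oplus X^*$, where $X$ is spanned by $v_1,\dots,v_n$ and $e\in V_2$.
We use the model $\Sch(W^n,\omega_{V_2,W})$ of \S\ref{models}.
The elements of $U$ are the products $m_P(z)u(b)u(c)$ with $z$ upper unitriangular, and $\mu$ takes the value $\psi(\sum_iz_{i,i+1}+\pair{e,b_n})$ on them.

Because of the elements $u(c)$, only tuples $x\in W^n$ with isotropic span contribute to the coinvariants.
Suppose that the entries of $x$ are linearly dependent.
After moving $x$ by some $z$, we have $x_i=0$ for some $i$.
Consider the root subgroup with coordinate $z_{i,i+1}$ if $i<n$, and the subgroup of elements $u(0,\dots,0,b_n)$ if $i=n$.
It fixes $x$ and acts trivially on the fiber over $x$, while $\mu$ is non-trivial on it.
So these tuples do not contribute either, by \cite[Theorem 6.9]{BZ}.

The remaining tuples form the $\Sp(W)$-orbit of $x^0=(w_1,\dots,w_n)$, whose stabilizer is the unipotent radical $U_0$ of the Siegel parabolic subgroup.
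Realize the fiber over $x^0$ in the Schr\"odinger model $\Sch(V_2^n)$.
There $u(b)\in U$ and $u'\in U_0$ multiply a function of $b'\in V_2^n$ by
\[
\psi\Big(-\sum_i\pair{b_i',b_i}\Big)\quad\text{and}\quad\psi\Big(\frac12\sum_{i,j}\pair{b_i',b_j'}\pair{u'w_i^*,w_j^*}\Big),
\]
respectively.
The $\mu$-coinvariants of the fiber are thus given by evaluation at $b'=(0,\dots,0,-e)$.
Since $\pair{e,e}=-2$, the group $U_0$ acts on them by $(\mu')^{-1}$.
Hence the $(U_P,\mu)$-coinvariants of $\omega_{V,W}$ are $\ind_{U_0}^{\Sp(W)}(\mu')^{-1}$.

For unitriangular $z$, the corresponding element $m(z)$ of the Siegel Levi subgroup sends $x^0$ to $x^0z$ and fixes $w_n^*$.
So $m_P(z)$ acts on this induced representation by $f\mapsto f(m(z)^{-1}\,\cdot\,)$.
Taking $\mu$-coinvariants for these elements gives $\ind_{U'}^{\Sp(W)}(\mu')^{-1}$.
\end{proof}

\subsection{End of the proof}
Let $a\in A_N$ be non-trivial, and let $r(s)$ and $r'(s)$ be the functions that Proposition \ref{LIR} attaches to $\MM(s)$ and $\MM'(s)$.
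Divide the identity of Proposition \ref{key} by $r(s)$, and let $s\to0$ along $i\R$.
Since $\TT_0\neq0$, we get
\[
\frac{\eta_\sigma(a)}{\eta_\pi(a)}=\lim_{s\to0}\frac{\kappa(s)r'(s)}{r(s)}
\]
for $\pi\in\Pi$ and $\sigma=\Theta_V(\pi)|\SO(V)$.
The right-hand side does not depend on $\pi$.
Together with (L4), this proves Theorem \ref{P} (1).

For (2), take $V=V_d^+$ and the member $\pi\in\Pi_N$ with $\eta_\pi=1$.
It is $\mu'$-generic by (L3).
By Lemma \ref{whittaker}, $\sigma=\Theta_V(\pi^\vee)|\SO(V)$ is nonzero and $\mu$-generic, so $\eta_\sigma=1$ by (L3) again.
Hence $\delta_d^+=1$. \qed

\appendix
\section{Big theta lifts to metaplectic groups}\label{app}
We prove Lemma \ref{bigodd}.
The argument is that of \cite[Appendix B]{At1}, except that all general linear factors are treated at once.

After scaling the form and changing $\psi$, we may assume that $d=1$.
By (L5), we have $\sigma^\flat=I(\sigma^\flat)=\tau\rtimes\sigma_0^\flat$.
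So $\tau$ is an irreducible generic representation of some $\GL_k$, and it is a product of essentially square-integrable representations.
By Proposition \ref{odd} (2), we may assume that $k>0$, and it suffices to show that the standard module $\cl I=\tau\rtimes\cl\pi_0$ is irreducible, where $\cl\pi_0=\Theta(\sigma_0^\flat)\in\Irr(\Mp(W_0))$.
Its Langlands quotient is $\theta(\sigma^\flat)$.

Let $\cl\pi_1$ be an irreducible subrepresentation of $\cl I$.
Let $V_1$ be the space of dimension $2n+1$ and discriminant $1$ with $\Theta_{V_1}(\cl\pi_1)\neq0$.
Let $R$ be the normalized Jacquet module of $\omega_{V_1,W}$ for the parabolic subgroup defining $\cl I$.
Frobenius reciprocity embeds the linear dual of $\Theta_{V_1}(\cl\pi_1)$ in
\[
\Hom_{\GL_k\times\Mp(W_0)}(R,\tau\otimes\cl\pi_0).
\]
We use Kudla's filtration of $R$; see \cite{Ku1} and \cite[Lemma 3.1]{GT}.
Its bottom piece $J$ is parabolically induced to $\orth(V_1)$ from $\Sch(\GL_k)\otimes\omega_{V_{1,0},W_0}$, where $V_{1,0}$ is the complement of $k$ hyperbolic planes in $V_1$.
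It is zero if there is no such complement.
As representations of $\GL_k$, the other graded pieces have the form $|{\det}_{\GL_i}|^{i/2}\times\Xi$, with $1\leq i\leq k$ and $\Xi$ a smooth representation of $\GL_{k-i}$.

None of these other pieces has $\tau$ as a quotient.
For $i\geq2$, they have no Whittaker functional.
For $i=1$, second adjointness would force one of the segments of $\tau$ to have lower end $|\cdot|^{1/2}$.
The parameter $M$ of $\sigma^\flat$ would then contain $S_m|\cdot|^{m/2}\oplus S_m|\cdot|^{-m/2}$ for some $m\geq1$.
So $\mathrm{Sym}^2M$ would contain $S_{2m-1}|\cdot|^{-m}$, whose $L$-factor $\zeta_F(s-1)$ has a pole at $s=1$.
This is impossible, as $M$ is generic.

Restriction to $J$ is therefore injective on the $\Hom$ space above.
Thus $J\neq0$, and the linear dual of $\Theta_{V_1}(\cl\pi_1)$ embeds in that of $\tau^\vee\rtimes\Theta_{V_{1,0}}(\cl\pi_0)$.
Taking smooth vectors and contragredients, we obtain a surjection
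\[
\tau^\vee\rtimes\Theta_{V_{1,0}}(\cl\pi_0)\twoheadrightarrow\Theta_{V_1}(\cl\pi_1).
\]
In particular $\Theta_{V_{1,0}}(\cl\pi_0)\neq0$.
By Proposition \ref{odd} (1) and (2), it follows that $V_1=V^\flat$, and that the left side restricts on $\SO(V^\flat)$ to $\tau^\vee\rtimes\sigma_0^\flat\cong(\sigma^\flat)^\vee\cong\sigma^\flat$.
Hence $\cl\pi_1=\theta(\sigma^\flat)$.
So $\cl I$ contains its own Langlands quotient, and it is irreducible by \S\ref{standard}. \qed

\end{document}
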